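\documentclass[12pt]{llncs}
\usepackage{amsmath,amssymb}
\usepackage{tikz}
\usepackage{fullpage}

\newtheorem{observation}{Observation}

\begin{document}

\title{A Simpler Linear-Time Algorithm for Radius-Optimally Augmenting Paths in a Metric Space}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle
\pagestyle{plain}

\begin{abstract}
Given a path $P$ whose $n$ vertices lie in a metric space, we wish to insert one edge so that the resulting graph has the smallest possible radius. Johnson and Wang solved this problem in $O(n)$ time through a long case analysis. We give a short, self-contained proof of their theorem. It suffices to delete each edge of $P$ in turn and to try the at most four ways of rejoining the two subpaths at vertices next to their midpoints.
\end{abstract}

\section{Introduction}
\label{sec:intro}

This paper revisits the problem of choosing one shortcut that makes the radius of a path as small as possible.

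The input is a path $P$ with vertices $v_1,v_2,\ldots,v_n$, in this order, which are distinct points of a metric space. The distance between $v_i$ and $v_j$ in that space is written $|v_iv_j|$ and is available in $O(1)$ time. An edge $e(v_i,v_j)$, whether in $P$ or newly inserted, has length $|v_iv_j|$. A {\em point} of a graph is a vertex or an interior point of an edge. The {\em radius} of a graph is the least $r$ such that some point is within shortest path distance $r$ of every vertex, and such a point is a {\em center}. The {\em radius-optimally augmenting path} problem (ROAP) asks for an edge $e$ between two vertices of $P$ that minimizes the radius of $P\cup\{e\}$. The center is allowed to lie on $e$.

Johnson and Wang~\cite{JW} proved that ROAP can be solved in $O(n)$ time. We prove the same theorem with a much simpler algorithm and analysis. Like theirs, the algorithm is deterministic, works in any metric space, and returns an optimal edge along with the radius and a center. We also give a short proof of their second result: after $O(n)$ time preprocessing, the radius and a center of $P\cup\{e\}$ can be found in $O(\log n)$ time for any query edge $e$.

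\subsection{Related Work}

ROAP was introduced in~\cite{JW}. The proof there classifies an optimal solution by the positions of its center, of two farthest vertices, and of the shortest paths to them. Up to symmetry, this leads to seven configurations, whose treatment takes thirteen lemmas. Wang and Zhao~\cite{WZ} solved in $O(n)$ time the variant in which the center must be a vertex, also by configurations and with a subroutine from~\cite{JW}. Gudmundsson and Sha~\cite{GS} extended the linear time bound of~\cite{JW} from paths to trees.\footnote{We did not have access to the text of~\cite{GS}, so we do not compare our proof with the one there. Section~\ref{sec:tree} shows that its linear time bound also follows from our argument.} For minimizing the diameter instead of the radius, Gro{\ss}e et al.~\cite{Grosse} needed $O(n\log^3 n)$ time on paths, Wang~\cite{Wang} reduced this to $O(n\log n)$, and Bil\`o~\cite{Bilo} obtained $O(n\log n)$ time on trees.

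Our tools come from the study of minimum diameter spanning trees. Handler~\cite{Handler} showed that the center of a tree is the midpoint of a longest path. Hassin and Tamir~\cite{HT} showed that a shortest path tree rooted at a center of a graph is a spanning tree of minimum diameter. Exchanging one edge of a tree for another so as to minimize the diameter is known as finding a {\em best swap}~\cite{IR,NPW}. Gfeller~\cite{Gfeller} computed the best swaps for all edges of a minimum diameter spanning tree of an $m$-edge graph in $O(m\log n)$ time. In our setting there are $\Theta(n^2)$ available edges, so we cannot afford to inspect them all.

\subsection{Our Approach}

Twice the radius of a graph equals the smallest diameter of a spanning tree. Hence ROAP is a best swap problem: delete an edge of $P$ and rejoin the two subpaths so that the new tree has the smallest diameter. In this form the center no longer appears, and so there are no configurations to distinguish.

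We enumerate the {\em deleted} edge. Once it is fixed, sliding an endpoint of the new edge toward the midpoint of its subpath saves exactly the distance traveled on that subpath, and lengthens the new edge by at most the same amount. This leaves at most four choices for the new edge. Both midpoints move monotonically with the deleted edge, so a linear scan finds all the choices.

The ingredients have precedents. The spanning tree identity is from~\cite{HT}, and we include its proof. Moving an endpoint of the new edge by the triangle inequality is used throughout~\cite{JW,WZ}, and Ho et al.~\cite{Ho} used the same inequality to reattach the vertices of a geometric spanning tree near its center. Moreover, Case~3 of~\cite{JW} already tries, for each edge of $P$, one pair of vertices near the two midpoints. Our contribution is to show that, after passing to spanning trees, one exchange argument replaces the entire case analysis.

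\paragraph{Outline.} Section~\ref{sec:pre} fixes notation, and Section~\ref{sec:algo} contains the whole proof of the main theorem. The last two sections are supplements: Section~\ref{sec:query} treats queries and Section~\ref{sec:tree} treats trees.

\section{Preliminaries}
\label{sec:pre}

We assume $n\geq 2$. For a connected graph $G$, let $d_G(p,q)$ be the shortest path distance between two points, and let $r(G)$ be the radius. The {\em diameter} $D(T)$ of a tree $T$ is the length of a longest path in $T$.

For $i\leq j$, let $G(i,j)=P\cup\{e(v_i,v_j)\}$. As in~\cite{JW}, this graph is $P$ itself when $j\leq i+1$.\footnote{Inserting an edge never increases the radius, so if such a pair is optimal, then every pair is.} Let $r^*=\min_{i\leq j} r(G(i,j))$.

The {\em coordinate} of a point $p$ of $P$ is $d_P(v_1,p)$. We write $x_i$ for the coordinate of $v_i$. The values $0=x_1<x_2<\cdots<x_n$ are prefix sums and are computed in $O(n)$ time. By the triangle inequality, $|v_iv_j|\leq |x_i-x_j|$.

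For a real number $y\in[0,x_n]$, let $N(y)$ consist of the largest index $t$ with $x_t\leq y$ and the smallest index $t$ with $x_t\geq y$. Thus $N(y)$ has one or two elements.

\section{Our Algorithm for ROAP}
\label{sec:algo}

Our starting point is the following known fact.

\begin{observation}[\cite{Handler,HT}]\label{obs:tree}
Let $G$ be a connected graph with positive edge lengths. Then $2r(G)=\min_T D(T)$, where $T$ ranges over the spanning trees of $G$. If $T$ attains the minimum, then the midpoint of a longest path of $T$ is a center of $G$.
\end{observation}
\begin{proof}
Let $T$ be any spanning tree, and let $z$ be the midpoint of a longest path of $T$. For any vertex $v$, the path of $T$ from $z$ to $v$ meets one of the two halves of the longest path only at $z$. Together they form a path, so $d_T(z,v)+D(T)/2\leq D(T)$. Hence $d_G(z,v)\leq D(T)/2$ for all $v$, and $2r(G)\leq D(T)$.

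Conversely, let $c$ be a center of $G$. If $c$ is not a vertex, subdivide its edge at $c$. In a shortest path tree rooted at $c$, any two vertices are within distance $2r(G)$. If $c$ is a subdivision vertex, then it has degree one or two in this tree; delete it in the first case, and merge its two edges in the second. We obtain a spanning tree of $G$ with diameter at most $2r(G)$. This proves the identity, and the first paragraph then shows that $z$ is a center whenever $T$ attains the minimum. \qed
\end{proof}

For $1\leq i\leq k<j\leq n$, let $T(i,k,j)$ be the tree obtained from $P$ by deleting $e(v_k,v_{k+1})$ and then inserting $e(v_i,v_j)$, and let $D(i,k,j)$ be its diameter. The spanning trees of $G(i,j)$ are $P$ and the trees $T(i,k,j)$ with $k\in[i,j-1]$. Since $P=T(1,1,2)$, Observation~\ref{obs:tree} gives
\begin{equation}\label{eq:opt}
2r^*=\min_{1\leq i\leq k<j\leq n} D(i,k,j).
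\end{equation}

Deleting $e(v_k,v_{k+1})$ leaves two subpaths, whose midpoints have coordinates
\[
a_k=x_k/2 \qquad\text{and}\qquad b_k=(x_{k+1}+x_n)/2
\]
(see Fig.~\ref{fig:swap}). The distances from $v_i$ and from $v_j$ to the farther ends of their subpaths are
\begin{equation}\label{eq:ecc}
\begin{aligned}
\alpha_k(i)&=\max\{x_i,\ x_k-x_i\}=a_k+|x_i-a_k|,\\
\beta_k(j)&=\max\{x_j-x_{k+1},\ x_n-x_j\}=(x_n-b_k)+|x_j-b_k|.
\end{aligned}
\end{equation}
A path of $T(i,k,j)$ either stays in one subpath or uses the inserted edge. Therefore
\begin{equation}\label{eq:diam}
D(i,k,j)=\max\{\,x_k,\ \ x_n-x_{k+1},\ \ \alpha_k(i)+|v_iv_j|+\beta_k(j)\,\}.
\end{equation}

\begin{figure}[t]
\centering
\begin{tikzpicture}
\draw (0,0)--(5.2,0);
\draw (6.4,0)--(12,0);
\draw[dotted,thick] (5.2,0)--(6.4,0);
\draw[dashed] (1.2,0) to[bend left=32] (10.9,0);
\draw[very thick,blue] (2,0) to[bend left=24] (9.9,0);
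\foreach \x in {0,1.2,2,3.4,5.2,6.4,7.4,8.6,9.9,10.9,12}
  {\fill (\x,0) circle (2pt);}
\foreach \x in {2.6,9.2} {\node[red] at (\x,0) {$\times$};}
\foreach \x/\lab in {0/v_1,1.2/v_i,2/v_{i'},2.6/a_k,5.2/v_k,6.4/v_{k+1},9.2/b_k,9.9/v_{j'},10.9/v_j,12/v_n}
  {\node[anchor=base] at (\x,-0.55) {$\lab$};}
\end{tikzpicture}
\caption{\footnotesize The exchange in Lemma~\ref{lem:four}. The dotted edge is deleted, and the crosses mark the two midpoints. Replacing the dashed edge by the thick one does not increase the diameter of the tree.}
\label{fig:swap}
\end{figure}

Note that $N(a_k)\subseteq[1,k]$ and $N(b_k)\subseteq[k+1,n]$. The next lemma shows that no other indices need to be tried.

\begin{lemma}\label{lem:four}
For any $i\leq k<j$, there are $i'\in N(a_k)$ and $j'\in N(b_k)$ with $D(i',k,j')\leq D(i,k,j)$.
\end{lemma}
\begin{proof}
Choose $i'\in N(a_k)$ so that $x_{i'}$ lies in the closed interval between $x_i$ and $a_k$. Likewise, choose $j'\in N(b_k)$ so that $x_{j'}$ lies between $x_j$ and $b_k$. By~\eqref{eq:ecc} and the triangle inequality,
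\begin{align*}
\alpha_k(i')&=\alpha_k(i)-|x_i-x_{i'}|,\\
\beta_k(j')&=\beta_k(j)-|x_j-x_{j'}|,\\
|v_{i'}v_{j'}|&\leq |v_iv_j|+|x_i-x_{i'}|+|x_j-x_{j'}|.
\end{align*}
Adding the three lines shows that the last term of~\eqref{eq:diam} does not increase when $(i,j)$ is replaced by $(i',j')$. The other two terms depend only on $k$. \qed
\end{proof}

The algorithm has three steps.
\begin{enumerate}
\item Compute $N(a_k)$ and $N(b_k)$ for all $k\in[1,n-1]$. The sequences $(a_k)$ and $(b_k)$ are increasing, so it suffices to merge each of them with $x_1,\ldots,x_n$.
\item For every $k\in[1,n-1]$, $i\in N(a_k)$, and $j\in N(b_k)$, evaluate $D(i,k,j)$ by~\eqref{eq:diam}. Keep a triple $(i,k,j)$ with the smallest value.
\item Return the edge $e(v_i,v_j)$, the radius $D(i,k,j)/2$, and, as the center, the midpoint of a longest path of $T(i,k,j)$.
\end{enumerate}

\paragraph{Summary.}
By~\eqref{eq:opt} and Lemma~\ref{lem:four}, the chosen triple satisfies $D(i,k,j)=2r^*$. Since $T(i,k,j)$ is a spanning tree of $G(i,j)$, Observation~\ref{obs:tree} shows that $r(G(i,j))=r^*$ and that the returned point is a center of $G(i,j)$. Step~1 takes $O(n)$ time. Step~2 spends $O(1)$ time on each of at most $4(n-1)$ triples. In Step~3, the terms attaining the maxima in~\eqref{eq:ecc} and~\eqref{eq:diam} identify a longest path, and we walk to its midpoint in $O(n)$ time. We have proved the main theorem of~\cite{JW}.

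\begin{theorem}\label{thm:main}
An optimal edge for ROAP, together with the radius and a center of the augmented graph, can be computed in $O(n)$ time.
\end{theorem}

\section{The Query Algorithm}
\label{sec:query}

We use the same preprocessing as~\cite{JW}. In $O(n)$ time we compute the coordinates and build a balanced binary tree over the edges of $P$, in which each node stores a longest edge below it. A longest edge of any subpath can then be found in $O(\log n)$ time.

Consider a query $(i,j)$. Since $G(i,i)=G(1,2)$, we may assume $i<j$. By Observation~\ref{obs:tree}, $2r(G(i,j))$ is the smaller of $x_n$ and $\min_{k\in[i,j-1]}D(i,k,j)$. Let $w=|v_iv_j|$. Expanding the maxima of~\eqref{eq:ecc} in~\eqref{eq:diam} gives
\[
D(i,k,j)=\max\{\,x_i+w+x_n-x_j,\ f_1(k),\ f_2(k),\ f_3(k)\,\},
\]
where the first term does not depend on $k$, and
\begin{align*}
f_1(k)&=\max\{0,\ w+x_n-x_i-x_j\}+x_k,\\
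f_2(k)&=(w+x_j-x_i)-(x_{k+1}-x_k),\\
f_3(k)&=\max\{x_n,\ w+x_i+x_j\}-x_{k+1}.
\end{align*}
Up to additive constants, the differences $f_1-f_2$, $f_2-f_3$, and $f_1-f_3$ are $x_{k+1}$, $x_k$, and $x_k+x_{k+1}$, so all three increase with $k$. By binary search we find where each of them first becomes nonnegative, if it does. This splits $[i,j-1]$ into at most four intervals, on each of which one of $f_1,f_2,f_3$ is the largest throughout. On such an interval, $D(i,k,j)$ is minimized at the first index if that function is $f_1$, at the index of a longest edge if it is $f_2$, and at the last index if it is $f_3$.

Comparing these at most four trees with $P$, we obtain a minimum diameter spanning tree of $G(i,j)$ in $O(\log n)$ time. A longest path of this tree is identified as before, and it consists of at most two subpaths of $P$ and possibly the query edge. Its midpoint is therefore located by at most one more binary search on the coordinates, and it is a center by Observation~\ref{obs:tree}.

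\begin{theorem}[\cite{JW}]
The path $P$ can be preprocessed in $O(n)$ time so that, for any pair $(i,j)$, the radius and a center of $G(i,j)$ can be reported in $O(\log n)$ time.
\end{theorem}

\section{The Extension to Trees}
\label{sec:tree}

Now let the input be a tree $H$ with $n$ vertices in a metric space. We find a longest path $P=(v_1,\ldots,v_m)$ of $H$ in $O(n)$ time~\cite{Handler}, and define coordinates and $N(\cdot)$ with respect to $P$. Removing the edges of $P$ leaves a subtree rooted at each $v_t$. Let $h_t$ be the largest distance from $v_t$ within that subtree. As $P$ is a longest path, $h_t\leq\min\{x_t,\,x_m-x_t\}$.

By Observation~\ref{obs:tree}, we seek a tree of minimum diameter among the spanning trees of all graphs $H\cup\{e\}$. A tree containing $P$ is no better than $H$. So it suffices to delete an edge $e(v_k,v_{k+1})$ and join a vertex $u$ of the component $L_k$ containing $v_1$ to a vertex $u'$ of the other component $R_k$; the tree $H$ itself also arises in this way. Redefine
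\[
a_k=\tfrac12\max_{t\leq k}\,(x_t+h_t),\qquad b_k=x_m-\tfrac12\max_{t>k}\,(x_m-x_t+h_t),
\]
and let $p_k$ and $q_k$ be the points of $P$ with these coordinates. The bound on $h_t$ gives $0\leq a_k\leq x_k$ and $x_{k+1}\leq b_k\leq x_m$, so $p_k$ lies in $L_k$ and $q_k$ lies in $R_k$.

\begin{lemma}
The diameter of $L_k$ is $2a_k$, and the largest distance in $L_k$ from a vertex $u$ is $a_k+d_H(u,p_k)$. The same holds for $R_k$, with $x_m-b_k$ and $q_k$ in place of $a_k$ and $p_k$.
\end{lemma}
\begin{proof}
For $t\leq k$, every vertex of the subtree at $v_t$ is within distance $h_t+|x_t-a_k|$ of $p_k$. This is at most $a_k$, because $h_t\leq x_t$ and $x_t+h_t\leq 2a_k$. An index $t$ attaining the maximum in $a_k$ satisfies $x_t\geq a_k$, so $p_k$ is the midpoint of a path of length $2a_k$ in $L_k$ starting at $v_1$. The path from $u$ to $p_k$ can be extended by one of the two halves of this path. Both claims for $L_k$ follow, and $R_k$ is symmetric. \qed
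\end{proof}

The new tree thus has diameter
\[
\max\{\,2a_k,\ \ 2(x_m-b_k),\ \ a_k+d_H(u,p_k)+|uu'|+d_H(u',q_k)+(x_m-b_k)\,\}.
\]
The path from $u$ to $p_k$ contains a vertex $v_i$ with $i\in N(a_k)$, and the path from $u'$ to $q_k$ contains a vertex $v_j$ with $j\in N(b_k)$. Since $|v_iv_j|\leq d_H(v_i,u)+|uu'|+d_H(u',v_j)$, replacing $(u,u')$ by $(v_i,v_j)$ does not increase the diameter. For such a pair the formula is evaluated in $O(1)$ time from the coordinates. The sequences $(a_k)$ and $(b_k)$ are nondecreasing and are obtained from prefix and suffix maxima in $O(n)$ time. Hence the three steps of Section~\ref{sec:algo} apply, with this formula in place of~\eqref{eq:diam}.

\begin{theorem}[\cite{GS}]
For a tree with $n$ vertices in a metric space, an edge whose insertion minimizes the radius can be computed in $O(n)$ time.
\end{theorem}

\end{document}
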